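# A Linear-Time Parameterized Algorithm for Upward Crossing Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that drawing a directed acyclic graph upward with at most $k$ crossings is fixed-parameter tractable parameterized by $k$ plus the number $\sigma$ of sources. More generally, for any digraph of size $n$ we decide in time $2^{O(p\log p)}\cdot n$, where $p=\sigma+k+r$, whether reversing at most $r$ edges allows an upward drawing with at most $k$ crossings. To our knowledge, no bound better than $n^{O(k)}$ was known even for acyclic digraphs with one source and one sink. The running time matches the best published one for the crossing number of undirected graphs. The proof combines SPQR-trees with a stability version of Whitney's unique-embedding theorem and dynamic programming along a contraction sequence.

## 1 Introduction

A drawing of a digraph is *upward* if every edge is a curve that rises strictly from its tail to its head. The *upward crossing number* of a directed acyclic graph (DAG) is the least number of crossings in such a drawing. It is a basic quality measure for Hasse diagrams and for drawings of hierarchies. The standard method for the latter, due to Sugiyama et al. [22], reverses a few edges to destroy all directed cycles and then tries to draw the result upward with few crossings.

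Most theoretical work concerns drawings without crossings. Deciding upward planarity is NP-complete [14], but takes polynomial time for triconnected DAGs [2] and for DAGs with a single source [3, 18]. Chaplick, Di Giacomo, Frati, Ganian, Raftopoulou and Simonov [5] extended the latter result to $\sigma$ sources, with running time $2^{O(\sigma)}n^2\log^3 n$. They also gave an XP-algorithm parameterized by treewidth, for which the problem was later shown to be W[1]-hard [19].

Much less is known once crossings are allowed. For undirected graphs, Grohe [15] and Kawarabayashi and Reed [20] proved that the crossing number is fixed-parameter tractable, and Lokshtanov et al. [21] reached time $2^{O(k\log k)}\cdot n$. The framework of Colin de Verdière and Hliněný [9] covers many variants. However, it needs the allowed drawings to be closed under homeomorphisms and under adding uncrossed edges, and upward drawings are not. For upward drawings there are heuristics [6], exact exponential methods [7], and parameterized algorithms for a bounded number of layers [13]. Allowing one crossing per edge gives an NP-complete problem even with one source and one sink [1]. For $k$ crossings in total, the best bound we are aware of is $2^{O(\sigma)}n^{O(k)}$, obtained by guessing the crossings and applying [5].

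**Contribution.** We prove that upward crossing minimization is fixed-parameter tractable in $k+\sigma$, with linear dependence on the input size. The algorithm also handles directed cycles. In time $2^{O(p\log p)}\cdot n$, where $p=\sigma+k+r$, it decides whether at most $r$ edge reversals allow an upward drawing with at most $k$ crossings (Theorem 15). In particular, it takes time $2^{O(k\log k)}\cdot n$ on single-source DAGs, which include the Hasse diagrams of lattices.

For $k=r=0$ we obtain linear time for every fixed $\sigma$, with a slightly worse dependence on $\sigma$ than in [5]. The parameter $\sigma$ cannot be dropped unless P = NP [14]. Neither can $k$: already for $\sigma=1$, the upward crossing number is NP-hard to approximate within $n^{1-\varepsilon}$ (Proposition 17).

As in [5], we process SPQR-trees bottom-up and reduce the problem to the rigid nodes. There the difficulty is that upwardness is not a local property. A sink can move its large angle from one incident face to another, so the angle counts of distant faces depend on each other. We handle a rigid node in three steps.

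1. Any two drawings of a triconnected graph with at most $k$ crossings differ in $O(k)$ angles (Lemma 10). Hence a solution is a small modification of an *ordinary* drawing of the skeleton, which we compute using [21].
2. The connections along which large angles can move form a forest up to $O(p)$ edges (Lemma 13).
3. On a graph of small genus, one can search in linear time for a few modifications whose distant interactions all travel along a forest (Lemma 11).

Several earlier ideas enter the proof. Chuzhoy, Makarychev and Sidiropoulos [8] proved a version of the first step in which one of the two drawings is planar. The second step extends the face-sink forest of Bertolazzi et al. [3]. The third adapts the dynamic program of Guillemot and Marx for permutation patterns [16], which was later developed for twin-width [4]. Lemmas 7 and 8 adapt the treatment of "boring" and "thin" components in [5].

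**Paper Organization.** Section 2 contains the preliminaries, and Section 3 describes how a component interacts with the rest of a drawing. Section 4 reduces the problem to the rigid nodes. Sections 5 and 6 provide two independent tools, which Section 7 combines to prove the main theorem.

## 2 Preliminaries

Digraphs have no loops but may have parallel edges. The *size* of a graph is its number of vertices plus edges. In a drawing, edges are polygonal arcs. Apart from common ends they meet in finitely many points, each a proper crossing of two arcs. The *planarization* replaces each crossing by a *dummy vertex*.

An instance consists of a digraph $G$ of size $n$ with $\sigma$ sources, and integers $k,r\ge0$. A *solution* is an upward drawing, with at most $k$ crossings, of a digraph obtained from $G$ by reversing at most $r$ edges. We put $p=\max(2,\sigma+k+r)$.

**Theorem 1 ([21]).** *Given an undirected graph of size $n$ and an integer $k$, one can compute a drawing with at most $k$ crossings, or determine that none exists, in time $2^{O(k\log k)}\cdot n$.*

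### 2.1 Upward embeddings

Every edge has two ends and two sides. A *flag* is a choice of an edge, one of its ends, and one of its sides. It is *incoming* or *outgoing* according to the end. An *angle* of a drawing is a pair of flags that face each other at a vertex.

A *link* joins two distinct flags at the same vertex and has a *label* $\lambda\in\{-1,0,1\}$. The label is $0$ if and only if one flag is incoming and the other is outgoing. Links with labels $-1$, $0$ and $1$ are *small*, *flat* and *large*. The *size* of a link is $\lambda+1$.

Consider a set of links that uses each flag at most once, and call the unused flags *open*. Joining also the two flags at each edge end produces paths and cycles, the *vertex chains*. Joining instead the two flags on each edge side produces the *face chains*. A chain is *closed* if it is a cycle. The *size* of a vertex chain is the total size of its links. The *turn* of a face chain is the total label of its links.

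**Theorem 2 ([2, 12]; see [5, Theorem 1]).** *A connected plane DAG has an upward planar drawing with the given embedding if and only if its angles can be labeled as links so that every vertex has size $2$, every inner face has turn $-2$, and the outer face has turn $2$.*

These conditions already imply planarity and acyclicity.

**Lemma 3.** *A connected digraph with at least one edge is upward planar if and only if it has a set of links without open flags such that*

- *every vertex has exactly one vertex chain, and its size is $2$;*
- *one face chain has turn $2$, and all others have turn $-2$.*

*Proof.* Necessity follows from Theorem 2. For sufficiency, attach a disc along each face chain. This embeds the digraph in a closed connected surface, say with $V$ vertices, $E$ edges and $F$ faces. The labels at a vertex $v$ sum to $2-\deg v$. Summing over vertices and over faces gives $2V-2E=4-2F$, so the surface is a sphere.

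Suppose there is a directed cycle. Consider the closed disc that it bounds and that avoids the face of turn $2$. Let the disc contain $V'$ vertices, $E'$ edges and $F'$ faces. At a vertex of the cycle, the links inside the disc have odd total size, hence size $1$. So at every vertex, the labels inside the disc sum to $2$ minus its degree in the disc. This gives $2V'-2E'=-2F'$, contradicting Euler's formula. The digraph is therefore acyclic, and Theorem 2 applies. ∎

We call such a set of links an *upward embedding*. A link between two incoming flags is a *peak*, and a link between two outgoing flags is a *valley*. Each source has exactly one large valley, and no other vertex has one.

Peaks and valleys alternate along a face chain. With $s$ sources, any sequence of consecutive links of a face chain therefore has total label at most $2s+1$. Applying this bound also to the complementary sequence gives the following.

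**Observation 4.** *In an upward embedding with $s$ sources, the total label of consecutive links of a face chain has absolute value at most $2s+3$.*

### 2.2 Blocks

We assume that $G$ is connected and has an edge. Otherwise we solve each component for all budgets $k'\le k$ and $r'\le r$, and combine the answers by a knapsack computation.

Let $B$ be a leaf block with cut vertex $w$. Suppose that $B$ is upward planar and that $B-w$ contains no source of $G$. Then $w$ is the only source of $B$. A suitably squeezed drawing of $B$ fits directly above $w$ in any upward drawing of the rest, so we may delete $B-w$. This creates no new source. With the linear-time single-source test of [3], we apply this rule exhaustively in time $O(n)$.

Every remaining leaf block contains a source other than its cut vertex, or needs a reversal, or needs a crossing between two of its own edges. We reject if more than $p$ leaf blocks remain.

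A *branch* at a cut vertex $w$ is a component of $G-w$ together with $w$ and the edges between them. Every branch contains a leaf block, so there are at most $p$ branches at $w$. For a block $B$ and a cut vertex $w\in B$, let $K_w$ be the union of the branches at $w$ that do not contain $B$. For a fixed $B$, the graphs $K_w$ consist of at most $p$ branches in total.

### 2.3 SPQR-tree decomposition

Root the block-cut tree at a block. In each block $B$ choose an edge $e^*$, incident to the parent cut vertex if there is one. If $B$ has further edges, compute its SPQR-tree [11, 17], rooted at the Q-node of $e^*$.

We include the virtual edge to the parent in each skeleton. The skeletons of S-, P- and R-nodes are then cycles, bundles of parallel edges, and simple triconnected graphs, respectively. They have linear total size, and no two P-nodes are adjacent.

A virtual edge $e$ with *poles* $u,v$ represents a subgraph $B_e$ of $B$. Regard $B_e$ and the union of the remaining edges of $B$ as topological spaces. Both stay connected when one pole is removed. At least one stays connected when both poles are removed, because P-nodes are not adjacent.

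Assign each cut vertex $w\in B$ to an incident edge of $B$, with the parent cut vertex assigned to $e^*$. The *part* $G_e$ consists of $B_e$ and all $K_w$ such that $w$ is assigned to an edge of $B_e$. The parts of an S-, P- or R-node partition the edges of $G$, and each part meets the others only in its poles. For a non-root node $\mu$, let $G_\mu$ be its pertinent graph, extended by the graphs $K_w$ in the same way.

## 3 The Signatures of Components

The *terminals* of a subgraph $Q\subseteq G$ are its vertices that are incident to edges outside $Q$. We only use subgraphs with at most two terminals. Fix dummy vertices $x_1,\dots,x_k$. A *partial embedding* of $Q$ is obtained as follows.

1. Reverse at most $r$ edges.
2. Replace each edge by a directed path whose inner vertices are distinct dummies. Each dummy is used at most twice in total.
3. Choose links, using each flag at most once and no flag at a dummy. Every closed vertex chain must have size $2$, lie at a non-terminal, and contain all flags of its vertex. Every closed face chain must have turn $-2$, except that at most one may have turn $2$.

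The *signature* of a partial embedding records

- the number of reversed edges, and whether there is a closed face chain of turn $2$;
- the open flags, their directions, and their partition by vertex, where only the classes at terminals and dummies are identified by name;
- the pairs of open flags joined by vertex chains and by face chains, with the sizes and turns of these chains.

Signatures are considered up to renaming the flags. The *width* is the number of open flags.

Let $W=Cp$, where $C$ is a sufficiently large absolute constant. None of the $O(p)$ bounds that we derive from a solution depends on $C$. A signature is *bounded* if its width, sizes and turns have absolute value at most $W$. There are $2^{O(p\log p)}$ bounded signatures.

We use two operations: adding one link, and taking the union of partial embeddings of two edge-disjoint subgraphs. In both cases the signatures determine whether the result is a partial embedding, and what its signature is.

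For the analysis, fix a solution $\Gamma$ if one exists. Let $\mathcal E$ be the upward embedding of its planarization, which has at most $\sigma+r\le p$ sources. The *restriction* $\mathcal E[Q]$ keeps the reversals and dummies on $Q$, and the links between edges of $Q$ at non-dummy vertices. It is a partial embedding, and so is every subset of its links. By Observation 4, such a subset has a bounded signature whenever its width is at most $W$.

A *run* of $Q$ at a vertex $w$ is a maximal set of edges of $Q$ that are consecutive around $w$ in $\Gamma$. The restriction $\mathcal E[Q]$ has two open flags for each run at a terminal, and at most $8k$ open flags at dummies. We next bound the number of runs.

**Lemma 5.** *Let $A,A'$ be edge-disjoint subgraphs that both have an edge at $w$ and that cross each other $c$ times in $\Gamma$. Remove the point $w$ from both, and remove every other common vertex from at least one. Let $a,a'$ be the numbers of components of the resulting spaces. Then, among the edges of $A\cup A'$ at $w$, those of $A$ form at most $a+a'+c-1$ runs.*

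*Proof.* Remove also the $c$ crossing points from $A$. The remaining drawings of $A$ and $A'$ are disjoint, and together they have $s\le a+a'+c$ components. Suppose $A$ has $\rho$ runs. Choose an edge in each of the $2\rho$ runs around $w$, and write down the component that contains its initial segment.

In this cyclic sequence, neighboring symbols differ. By the Jordan curve theorem, no two symbols alternate as $x,y,x,y$. Such a cyclic Davenport–Schinzel sequence has length at most $2s-2$. Hence $\rho\le s-1$. ∎

**Lemma 6.** *(a) A union of branches at $w$ has at most $2p$ runs at $w$.*

*(b) If the skeleton of an S-, P- or R-node has $m$ edges, then its parts have at most $2m+8p$ runs in total at their poles.*

*Proof.* For (a), apply Lemma 5 to the given branches and the remaining ones.

For (b), first consider only the edges of the block $B$. Let $c_e$ count the crossings between $B_e$ and the rest of $B$. By Section 2.3, Lemma 5 applies with $a=a'=1$, so $B_e$ has at most $1+c_e$ runs at each pole. Since $\sum_e c_e\le2k$, this gives at most $2m+4k$ runs.

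By Lemma 5 applied to $K_w$ and $B$, the graphs $K_w$ have at most $p+k$ runs in total. Inserting one of these runs increases the count by at most two. ∎

In particular, all graphs $K_w$ and $G_\mu$ have restrictions of width $O(p)$.

Call a child $\nu$ of a P- or R-node *quiet* if

- no edge of $G_\nu$ is crossed or reversed in $\Gamma$;
- $G_\nu$ has one run at each pole;
- $\mathcal E[G_\nu]$ contains no large valley and no closed face chain of turn $2$.

By Lemma 6(b), all but $O(p)$ children of a node are quiet. The remaining parts have $O(p)$ runs in total at their poles, and their restrictions have total width $O(p)$.

A part with poles $u,v$ is an *arrow* with *tail* $u$ and *head* $v$ if $u$ is its only source. It is a *hat* if its sources are exactly $u$ and $v$. A *plain* signature of an arrow or hat has no reversals and no closed face chain of turn $2$. It has two open flags at each pole and no others, and both open face chains run from $u$ to $v$. Its remaining data are as follows.

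- **Arrow.** Both flags at $u$ are outgoing, and the vertex chain at $u$ has size $0$. For $i=1,2$, put $o_i=1$ if the $i$-th face chain ends at $v$ in an outgoing flag, and $o_i=0$ otherwise. This chain has turn $o_i$, and the vertex chain at $v$ has size $o_1+o_2$.
- **Hat.** All four flags are outgoing, both vertex chains have size $0$, and the turns are $1$ and $-1$.

These correspond to the sausages, wings, hearts and hats of [5].

**Lemma 7.** *If $\nu$ is quiet, then $G_\nu$ is an arrow or a hat, and $\mathcal E[G_\nu]$ has a plain signature.*

*Proof.* The graph $Q=G_\nu$ is drawn upward with its original directions, so it is acyclic. A source other than the poles $u,v$ would contribute a large valley. Hence $Q$ is an arrow or a hat.

All angles of the plane graph $Q$ are links of $\mathcal E$, except for one angle at each pole. The rest of the block contains a $u$–$v$ path, which does not cross $Q$. So these two angles lie in the same face of $Q$. Its boundary forms two face chains from $u$ to $v$, with turns $\tau_1,\tau_2$. All other faces of $Q$ have turn $-2$.

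Let $a_u,a_v$ be the sizes of the vertex chains at the poles, and let $Q$ have $V$ vertices, $E$ edges and $F$ faces. Summing the labels in two ways gives
$$2V-2E-2+a_u+a_v=-2(F-1)+\tau_1+\tau_2 .$$
By Euler's formula, $\tau_1+\tau_2=a_u+a_v$.

There is no large valley, so a pole that is a source of $Q$ has size $0$. Consider a face chain with $t$ outgoing end flags. Its number of peaks minus its number of valleys is $t-1$. Its turn is therefore at most $t-1$ and has the parity of $t-1$.

For a hat, the turns are odd, at most $1$, and sum to $0$. So they are $1$ and $-1$.

For an arrow with head $v$, we have $\tau_i\le o_i$. Each outgoing open flag at $v$ is separated from an incoming edge of $Q$ by its own flat link, so $a_v\ge o_1+o_2$. Since $\tau_1+\tau_2=a_v$, all these inequalities are equalities. ∎

## 4 General Algorithm

A *table* for $Q$ is a set of bounded signatures of partial embeddings of $Q$. It is *complete* if it contains the signature of $\mathcal E[Q]$. This condition is void if there is no solution.

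The *closure* of a table contains all signatures reachable from it by adding links one at a time, through bounded signatures. The *join* of tables for edge-disjoint subgraphs is the closure of the set of bounded signatures obtained as unions. Both take time $2^{O(p\log p)}$ to compute.

The join of complete tables for $Q$ and $Q'$ is complete if the widths of $\mathcal E[Q]$ and $\mathcal E[Q']$ sum to at most $W$. Indeed, we can take their union and then add the missing links of $\mathcal E[Q\cup Q']$.

We process the block-cut tree, and each SPQR-tree, bottom-up.

**Edges and cut vertices.** For a single edge, list all ways of directing it and routing it through dummies, and take the closure. For a child cut vertex $w$, join the tables of the branches of $K_w$ one at a time. The result is complete by Lemma 6(a).

**Q-node.** Join the table of the edge with the tables of the at most two graphs $K_w$ assigned to it.

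**S-node.** Join the tables of the children in their order along the skeleton. Every intermediate graph has the same runs at its terminals as its first and last child. So all widths are $O(p)$, and the result is complete.

**P-node.** Join the tables of the children in any order.

**Lemma 8.** *The table computed for a P-node $\mu$ is complete.*

*Proof.* Call a plain signature *thin* if both its vertex chains have size $0$. Two partial embeddings with the same thin signature can be connected by a small link at each pole, along face chains of opposite turn. This closes a face chain of turn $-2$, and the result has the same thin signature again.

Call a child *thin* if it is quiet and its restriction has a thin signature. Each pole has total size $2$, so at most four quiet children are not thin.

The thin children are uncrossed, so they appear in opposite cyclic orders around the two poles. Call the gap between two consecutive thin children *empty* if $\mathcal E$ connects them there by a small link at each pole, closing a face chain of turn $-2$. Such children have the same thin signature. A non-empty gap contains a run of a part that is not thin, a link of positive size at a pole, or the outer face. Hence there are $O(p)$ non-empty gaps, and the parent part lies in at least one. They divide the thin children into $O(p)$ *stacks*.

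Now follow the order of the joins. Add each non-thin child without new links. Do the same for the first processed member of each stack. Connect every later member to the earlier ones as in the first paragraph. All intermediate widths are $O(p)$.

We end with the union of the signatures of the non-thin children and one thin signature per stack. This is the signature of a subset of $\mathcal E[G_\mu]$, namely the links inside the children and across the empty gaps. The last closure adds the remaining links. ∎

**R-node.** An *R-node subprocedure* receives complete tables for the children of an R-node $\mu$. It computes a complete table for $G_\mu$, or correctly reports that there is no solution.

**Root node.** Join the tables of $e^*$, of the child of the root if there is one, and of the graphs $K_w$ for the child cut vertices assigned to $e^*$. This gives a complete table for the block together with everything below it.

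**Lemma 9.** *Suppose there is an R-node subprocedure that takes time $2^{O(p\log p)}\cdot m$ on skeletons with $m$ edges. Then the existence of a solution can be decided in time $2^{O(p\log p)}\cdot n$.*

*Proof.* The algorithm performs $O(n)$ joins and obtains a complete table for $G$. For each signature in it whose open flags all lie at dummies, try all ways of linking these flags. Accept if one of them meets the conditions of Lemma 3, which can be read off the signature. By completeness, we accept if there is a solution.

Conversely, suppose that we accept. Lemma 3 gives an upward planar drawing of a digraph obtained from $G$ by at most $r$ reversals and by routing edges through dummies. It is an upward drawing in which at most two edges pass through each dummy, and edges have no other common inner points. Where two edges only touch, we separate them slightly. The result is a solution. ∎

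## 5 The Drawings of a Triconnected Graph

Whitney's theorem says that a triconnected planar graph has one embedding up to reflection. The next lemma is a stable version for drawings with crossings. Its bound does not depend on the vertex degrees.

**Lemma 10.** *Let $\Delta,\Delta'$ be drawings of a simple triconnected graph $H$, each with at most $k$ crossings; edges may cross themselves. For every edge one can match its two sides in $\Delta$ with its two sides in $\Delta'$, so that all but at most $280k$ angles of $\Delta$ become angles of $\Delta'$.*

*Proof.* We work on the sphere. Shortcutting self-crossings preserves the rotation system, so assume that $\Delta$ has none. A *cell* is a face of the planarization of $\Delta$. Cells have the following property.

> $(*)$ A cell has at most one angle at each vertex of $H$. Two cells share at most two vertices of $H$. If they share $a$ and $b$, then $ab$ is an uncrossed edge with these cells on its two sides.

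Two angles of one cell at $a$ would give a closed curve showing that $a$ is a cut vertex. Two cells that share $a$ and $b$ give a closed curve that meets the drawing only in $a$ and $b$ and has edges on both sides. One side contains no vertex of $H$, so it contains just the edge $ab$. A third shared vertex $c$ would force both cells to have their angle at $a$ between $ab$ and $ac$. Then $a$ would have degree two. This proves $(*)$.

Call a cell *clean* if no edge on its boundary is crossed in either drawing. At most $4k$ edges are crossed in some drawing, and they form at most $6k$ segments in $\Delta$. So at most $12k$ cells are not clean.

A clean cell is bounded by a cycle $C$ of $H$, which is an uncrossed closed curve in $\Delta'$. Call the cell *firm* if one side of this curve contains no edge, and *loose* otherwise. We show that at most $8k$ cells are loose. Let $Y$ be the set of edges crossed in $\Delta$, so that $|Y|\le2k$.

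*Claim. In $\Delta'$, both sides of the cycle $C$ of a loose cell contain an edge of $Y$.*

Suppose that the set $S$ of edges on one side avoids $Y$. List the ends at $C$ of edges outside $C$, in their cyclic order around $C$ in $\Delta$. Two consecutive ends $h,h'$ have a cell between them. By $(*)$, its boundary contains a walk from $h$ to $h'$ whose inner vertices avoid $C$.

If $h$ belongs to $S$, then so does this whole walk. This is because edges of $S$ are uncrossed in $\Delta$, and edges that share a vertex outside $C$ lie on the same side in $\Delta'$. Some end in the list belongs to $S$, hence all do. As $H$ is connected, the other side is empty, a contradiction. This proves the claim.

If there are loose cells, fix $y\in Y$. For the cycle $C$ of a loose cell, let $D(C)$ be its open side in $\Delta'$ that does not contain $y$. By $(*)$, two such cycles share at most a vertex or an edge, so each lies in a closed side of the other. Hence the discs $D(C)$ are pairwise nested or disjoint. The non-empty sets $Y\cap D(C)$ thus form a laminar family, which has at most $4k$ distinct members.

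Suppose that three loose cells give the same set. Their discs are then nested, say $D(C_1)\subset D(C_2)\subset D(C_3)$. By Menger's theorem, there are three disjoint, possibly trivial, paths from $C_1$ to $C_3$, each meeting $C_1$ only in its first vertex and $C_3$ only in its last. Each of them meets $C_2$. Their edges lie in $D(C_3)\setminus D(C_1)$, so they are not in $Y$.

In $\Delta$, these paths are therefore uncrossed, and each touches all three cells. Placing a new vertex in each of the cells gives a planar graph with a $K_{3,3}$ minor, which is impossible. So at most $8k$ cells are loose, and the number $N$ of non-firm cells is at most $20k$.

Let $U$ be the set of vertices of $H$ that lie on at least two non-firm cells. Let $X$ be the set of angles of non-firm cells at vertices of $U$. Choosing two such cells for each vertex of $U$ gives a planar multigraph on $N$ nodes. Its multiplicities are at most two by $(*)$, so $|U|\le6N$. The set $X$ forms a simple planar bipartite graph between $U$ and the non-firm cells. Hence $|X|\le2(|U|+N)\le280k$.

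The cycle of a firm cell bounds exactly one empty disc in $\Delta'$. Match each edge side that faces the cell with the side that faces this disc. This is consistent, since distinct firm cells give disjoint discs. Complete the matchings arbitrarily.

All angles of firm cells are now preserved. Any other angle outside $X$ is the only non-firm angle at its vertex. Its two flags are the only ones left there, so they also form an angle in $\Delta'$. ∎

## 6 An Algorithm for Constraints with Few Tokens

A *network* is a connected graph in which every node has a set of *values*, and every edge has a *constraint*, that is, a set of allowed pairs of values. In addition there is a set of *tokens*. Each value carries at most one token, and is *blank* if it carries none.

An edge is *weak* if its constraint allows every pair of blank values and, for each non-blank value at one end, allows either all or none of the blank values at the other end. All other edges are *strong*. The *cyclomatic number* of a graph is the least number of edges whose removal leaves a forest.

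**Lemma 11.** *Consider a network with $m$ nodes, maximum degree at most four, and at most $D$ values per node. Let $q\ge2$ bound the number of tokens, the orientable genus, and the cyclomatic number of the subgraph of strong edges. In time $(Dq)^{O(q)}\cdot m$ one can find an assignment of values that satisfies all constraints and uses every token exactly once, or determine that none exists.*

*Proof.* Choose a maximal forest of strong edges. Branch over the values at the ends of the at most $q$ other strong edges, check their constraints, and delete these edges. Extend the forest to a spanning tree $T$. Every edge outside $T$ is now weak.

*A contraction sequence.* We maintain a partition of $T$ into subtrees, called *clusters*, starting with single nodes. The *quotient* is the simple graph obtained from the network by contracting the clusters. Put $d=480q$. We keep two invariants: at most four edges of $T$ leave each cluster, and the quotient has maximum degree at most $d$.

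Suppose there are $m'\ge2$ clusters. The quotient has genus at most $q$, so it has at most $3m'+6q\le6qm'$ edges. Fewer than $m'/20$ clusters have degree above $d/2$. Together with their neighbors along $T$, they number fewer than $m'/4$. On the other hand, more than $m'/2$ clusters are left by at most two edges of $T$.

So more than $m'/4$ clusters have at most two neighbors along $T$ and, like these neighbors, have degree at most $d/2$. Merging such a cluster with one of these neighbors preserves both invariants and increases no other degree. We greedily choose $\Omega(m')$ disjoint pairs of this kind and merge them one after another. Repeating this reaches a single cluster in time $q^{O(1)}m$.

*The records.* A *partial solution* on a node set $U$ is an assignment on $U$ with the following properties.

- It satisfies all constraints inside $U$ and uses each token at most once.
- If an edge $xy\notin T$ has $x\in U$ non-blank and $y\notin U$, then some blank value of $y$ satisfies its constraint.

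A cluster is *active* in an assignment if it uses a token. Its *ports* are its nodes that are incident to edges of $T$ leaving it. A *group* is a set of at most $q$ clusters that is connected in the quotient.

The *record* of a partial solution on a group consists of the values of all ports and the set of tokens used in each cluster. For a single cluster we store the records of all partial solutions. For a larger group we store the records of those in which every cluster is active. The initial records are found by brute force.

*A merge.* Suppose that two clusters are merged into $Z$. Groups that avoid $Z$ keep their records. For a group containing $Z$, consider the at most $q+1$ old clusters in it. Enumerate all values for their ports and all distributions of tokens among them, using each token at most once.

Each choice splits the old clusters into *pieces*. These are the single inactive clusters, and the connected components of the active clusters in the old quotient. Each piece is an old group. We claim that a choice is realized by a partial solution if and only if every piece has the corresponding record and the edges of $T$ between pieces are satisfied.

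No edge between different pieces has two non-blank ends, since adjacent active clusters lie in the same piece. So a partial solution restricts to partial solutions on the pieces. Conversely, combine partial solutions on the pieces, and consider an edge outside $T$ between two of them. If both ends are blank, it is satisfied because it is weak. Otherwise exactly one end is non-blank. Its value is compatible with some blank value at the other end, and hence with all of them. This proves the claim, and the new records can be read off the realized choices.

A cluster lies in $d^{O(q)}$ groups, and there are at most $D^{4(q+1)}(q+2)^q$ choices for each. A merge thus takes time $(Dq)^{O(q)}$. At the end, we check whether the last cluster has a record that uses all tokens, and recover the assignment by backtracking. ∎

## 7 An Algorithm Parameterized by Crossings and Sources

Let $\mu$ be an R-node whose skeleton $H$ has $m$ edges, and let $e_0$ be the virtual edge to the parent. Choose in each $B_e$ a path between its poles. These paths turn the solution $\Gamma$ into a drawing $\Delta'$ of $H$ with at most $k$ crossings.

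We apply Theorem 1 to $H$, and either reject or obtain a drawing $\Delta$ with at most $k$ crossings. From now on, the angles and faces of $H$ are those of the rotation system of $\Delta$. This rotation system embeds $H$ in an orientable surface $\Sigma$. The genus of $\Sigma$ is at most $k$, since each crossing can be replaced by a handle.

An edge $e\ne e_0$ of $H$ is an *arrow* or a *hat* if its part is one. All other edges, including $e_0$, are *irregular*. One bottom-up pass computes this classification for all nodes.

### 7.1 Problem Reformulation

A *layout* consists of the following choices.

- A set of *loud* edges that contains all irregular edges. Each loud edge other than $e_0$ receives a signature from its table.
- A set of *cut* angles that contains all angles incident to loud edges.
- For each remaining edge, a plain signature from its table, with its two face chains matched to the two sides of the edge. This identifies the flags of the edge with the open flags of the signature.
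- For each remaining angle, a label that makes it a link other than a large valley.

We require that every vertex without a cut angle has size $2$, and that every face without a cut angle has turn $-2$. We also require that the loud signatures together have at most $r$ reversals, use each dummy at most twice, and have at most one closed face chain of turn $2$.

Taking partial embeddings with the chosen signatures, and adding the chosen links, then gives a partial embedding of $G_\mu$. We call its signature the *signature of the layout*.

Each vertex of $H$ has a cyclic *sequence* of edge ends and angles. Each face has a cyclic sequence of edge sides and angles. A *wing flag* is an outgoing flag at the head of a non-loud arrow. Uncut angles, and the ends and sides of non-loud edges, receive *weights* as follows.

| Sequence | Item | Weight |
|---|---|---|
| vertex | edge end | size of its vertex chain |
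| vertex | angle | size of its link |
| face | side of a hat | turn of its face chain |
| face | side of an arrow | $0$ |
| face | angle | its label plus its number of wing flags |

A side of an arrow has turn $1$ if it ends in a wing flag, and turn $0$ otherwise. The weights move this contribution to the adjacent angle. So a face without cut angles has weight equal to its turn. A face chain between consecutive cut angles has turn equal to the weight between them, plus the number of wing flags among its two end flags.

The purpose of this shift is the following property. Call an angle a *head angle* if both its edge ends are heads of arrows.

> $(\dagger)$ The face weight of an uncut angle that is not a head angle does not depend on the layout.

If neither end is a head, the angle is a small valley and has weight $-1$. If exactly one end is a head, the angle is either flat or a small valley with one wing flag. In both cases it has weight $0$.

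Number the loud edges and the cut angles, giving $e_0$ the number $0$, and fix an order of the two ends of each edge. The *type* of a flag of a loud edge is the number of that edge together with the end. Every other flag has one of three types: incoming, wing, or other outgoing. The *pattern* of a layout records

- the signature of each numbered loud edge other than $e_0$, with its terminals called first and second;
- for each numbered cut angle, the types of its two flags;
- for each numbered cut angle and each of its two sequences, the number of the next cut angle and the total weight in between.

The pattern determines the signature of the layout. Indeed, the cycles of "next in the vertex sequence" tell which cut angles share a vertex. The types locate the loud edges and, through $e_0$, the poles of $\mu$. The sizes and turns of the chains follow from the weights.

Call a layout *bounded* if its signature is bounded, it has at most $W$ cut angles, its loud signatures have total width at most $W$, and every interval of a sequence that contains no cut angle has weight of absolute value at most $W$. The patterns of bounded layouts lie in a set of $2^{O(p\log p)}$ candidates, which can be listed without looking at $H$.

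**Lemma 12.** *If there is a solution, then some bounded layout has the signature of a subset of $\mathcal E[G_\mu]$.*

*Proof.* Make $e_0$ and the edges of the non-quiet children loud. There are $O(p)$ of them, and by Lemma 7 they include all irregular edges. Give each child the signature of its restriction, which lies in its table.

The two open face chains of a quiet child run on the two sides of its chosen path. This identifies its open flags with the flags of its edge in $\Delta'$. Consider an angle of $\Delta'$ between two quiet children. Each of them has a single run at the vertex. So the angle is a link of $\mathcal E$, unless a run of a loud part lies inside it. There are $O(p)$ such runs.

Use Lemma 10 to identify the flags of $\Delta$ with those of $\Delta'$. Then all but $O(p)$ angles of $\Delta$ are links of $\mathcal E$ between quiet children. Cut all the other angles. Cut also those that are large valleys. If a face of $H$ without cut angles is the outer face of $\mathcal E$, cut one of its angles. Label the uncut angles as in $\mathcal E$.

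This is a layout with $O(p)$ cut angles, and it describes a subset of $\mathcal E[G_\mu]$ of width $O(p)$. Intervals without cut angles in vertex sequences have weight at most $2$. In face sequences, their weight differs by at most $2$ from the total label of consecutive links of $\mathcal E$. By Observation 4, the layout is bounded. ∎

### 7.2 The Transfer Graph

The *transfer graph* has a node for each vertex and each face of $H$. Every head angle gives an edge between its vertex and its face. Every hat gives an edge between the faces on its two sides. By $(\dagger)$, these are the only places where the choices at uncut angles and non-loud edges affect the weight of a face.

**Lemma 13.** *If there is a solution, then the transfer graph has cyclomatic number at most $4p$.*

*Proof.* Delete its isolated nodes and draw the rest in $\Sigma$. Vertex nodes lie at their vertices, and face nodes lie inside their faces. Edges pass through their head angles or across the midpoints of their hats. Call the components of the complement *regions*.

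The cycle space of the transfer graph maps linearly to $H_1(\Sigma;\mathbb Z_2)$, which has dimension at most $2k$. Every element of the kernel is the boundary of a union of regions. So the cyclomatic number is at most $2k$ plus the number of regions.

Every region $R$ contains the initial segment of some edge of $H$ at some vertex $w$. Choose such a $w$ that is lowest in $\Gamma$.

*Case 1: $w$ is not the head of an arrow.* Then the transfer graph avoids $w$, so $w\in R$. Either $w$ is a source of $G$, or an edge of $G$ enters it. In the second case, the part containing that edge is irregular. An irregular edge other than $e_0$ represents a part that contains a non-pole source or has no source at all. A part without a source has a directed cycle, and hence a reversed edge. So there are at most $\sigma+r+1$ irregular edges, and this case accounts for at most $\sigma+2(\sigma+r+1)$ regions.

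*Case 2: $w$ is the head of an arrow.* The transfer graph enters $w$ only through head angles. Hence each sector that it forms around $w$ contains the head end of an arrow. It does not cross arrows, so $R$ contains the whole interior of an arrow $e$ with head $w$. By the choice of $w$, the tail of $e$ is not lower than $w$. But the tail is the only source of $G_e$, so $G_e$ contains a reversed edge. This case accounts for at most $r$ regions.

The cyclomatic number is therefore at most $2k+3\sigma+3r+2\le4p$. ∎

We reject the instance if this bound fails.

### 7.3 An R-node Subprocedure

**Lemma 14.** *Given a candidate pattern, there is a test running in time $2^{O(p\log p)}\cdot m$ that accepts if some bounded layout has this pattern, and rejects if no layout has it.*

*Proof.* We check the joint requirements on the loud signatures directly, and then build a network for Lemma 11. It has a *central node* for each edge of $H$, and a node for each item of each vertex or face sequence. Each angle thus has two nodes. Every node chooses a *letter*.

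- A central node chooses the number of a loud edge whose signature lies in its table. For an arrow or hat, it may instead choose a plain signature from its table together with a matching of the sides. The edge $e_0$, and no other, takes the number $0$.
- An end or side chooses the number of a loud edge, or a weight. An end also specifies the types of its two flags.
- An angle in a vertex sequence chooses the number of a cut angle, or two non-loud flag types and a label allowed for them in a layout.
- An angle in a face sequence chooses the number of a cut angle, or a weight.

A letter that contains a number carries a token, which consists of that number and the role of the node. There are five roles for an edge and two for an angle, so there are $O(p)$ tokens. All other letters are blank. We admit only blank letters that are possible for the given arrows and hats. Nodes of irregular edges, and of angles incident to them, have no blank letters.

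Join each central node to its two ends and its two sides, and join the two nodes of each angle. The constraints on these edges say that the letters agree.

Cut each cyclic sequence at an arbitrary point and join its nodes into a path. Along this path we run a deterministic automaton. It remembers the first and the latest letter, and the first and the latest cut angle. It also remembers the weight accumulated before the first cut angle and since the latest one. It rejects if one of these weights exceeds $W$ in absolute value. It checks the following, including across the point where the sequence was cut.

- Consecutive cut angles, and the weights between them, are as in the pattern.
- If there is no cut angle, the total weight is $2$ for a vertex and $-2$ for a face.
- In a vertex sequence, consecutive items agree on the type of their common flag. The types at a cut angle are taken from the pattern. In particular, all angles incident to a loud edge are cut.

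The automaton has $p^{O(1)}$ states. A value of a path node is its letter together with the state after reading it. The path edges enforce the transitions, and the start and acceptance conditions restrict the values of the first and last node.

A satisfying assignment that uses every token exactly once describes a layout with the given pattern. Conversely, every bounded layout with this pattern gives such an assignment.

It remains to verify the hypotheses of Lemma 11. The network is connected and has $O(m)$ nodes, maximum degree four, and $p^{O(1)}$ values per node. It embeds in $\Sigma$: draw each vertex path on a small circle around its vertex, each face path just inside its face, and each central node at the midpoint of its edge.

Consider an end that is not a head, a side of an arrow, or the face node of an angle that is not a head angle. Such a node has at most one blank letter; for angles this is $(\dagger)$. Its agreement constraint therefore says only that both values are blank or both contain the same number. This edge is weak. The agreement constraints of irregular edges are weak too, since their nodes have no blank values.

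So a strong edge is a path edge, or joins an arrow to its head, or joins a hat to one of its sides, or joins the two nodes of a head angle. In the graph formed by all edges of these four kinds, contract the paths, delete the central nodes of degree at most one, and suppress the central nodes of hats. This preserves the cyclomatic number and yields the transfer graph. By Lemma 13, we can apply Lemma 11 with $q=O(p)$. ∎

We can now prove the main theorem.

**Theorem 15.** *Let $G$ be a digraph of size $n$ with $\sigma$ sources, let $k,r\ge0$, and put $p=\max(2,\sigma+k+r)$. In time $2^{O(p\log p)}\cdot n$ one can decide whether reversing at most $r$ edges of $G$ yields a digraph that has an upward drawing with at most $k$ crossings. If so, the reversed edges and an upward embedding of the planarization can be computed in the same time.*

*Proof.* At each R-node, apply Lemma 14 to all candidate patterns. Collect the bounded signatures determined by the accepted patterns, and take the closure. Every collected signature belongs to a partial embedding of $G_\mu$. By Lemma 12, one of them belongs to a subset of $\mathcal E[G_\mu]$, and the closure adds the missing links.

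This is an R-node subprocedure with running time $2^{O(p\log p)}\cdot m$, so Lemma 9 applies. The solution is recovered by backtracking through the tables. ∎

Taking $r=0$, and reversing all edges if necessary, gives the following.

**Corollary 16.** *Whether a DAG has upward crossing number at most $k$ is fixed-parameter tractable parameterized by $k$ plus the smaller of its numbers of sources and sinks. For single-source DAGs, and in particular for Hasse diagrams of lattices, it can be decided in time $2^{O(k\log k)}\cdot n$.*

Finally, a standard amplification shows that even approximation is hard when $k$ is unbounded.

**Proposition 17.** *For every $\varepsilon>0$, it is NP-hard to approximate the upward crossing number within a factor $n^{1-\varepsilon}$, even for DAGs with one source and one sink.*

*Proof.* We reduce from upward planarity [14]. Let $A$ be a simple DAG of size $h$, and let $t=h^c$ for a constant $c$. Replace each edge of $A$ by $t$ directed paths of length two. Add a new vertex with edges to all sources, and a new vertex with edges from all sinks. The resulting DAG $G$ has size $n=O(ht)$.

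If $A$ is upward planar, it has a straight-line upward planar drawing [10]. Draw the paths close to the edges they replace, and draw the at most $2h$ new edges straight and in general position. This gives $O(h^2t)$ crossings.

Otherwise, take any upward drawing of $G$ and choose one path for each edge of $A$, independently and uniformly at random. The chosen paths form an upward drawing of $A$, so two of them cross. Each crossing of $G$ appears in this way with probability at most $1/t^2$. Hence there are at least $t^2$ crossings. For a sufficiently large $c$, the gap $\Omega(t/h^2)$ exceeds $n^{1-\varepsilon}$. ∎

## 8 Concluding Remarks

With a bounded number of sources, minimizing crossings in upward drawings admits the same parameterized running time as is known for undirected graphs. Crossings and reversals are introduced only in the tables of single edges. The algorithm therefore also allows the input to forbid the reversal of some edges, or to limit the number of crossings on each edge. Lemmas 10 and 11 do not refer to edge directions and may be useful for other drawing styles that are governed by angle counts.

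We leave open whether the dependence on $p$ can be made single-exponential. We also do not know whether deleting $k$ edges to reach upward planarity is fixed-parameter tractable in $k+\sigma$; deletions destroy triconnectivity, so Lemma 10 does not apply. A third question is whether the upward crossing number of triconnected DAGs is fixed-parameter tractable in $k$ alone. There Lemma 10 does apply, but the transfer graph can be far from a forest.
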